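# Expressibility in intuitionistic logic and functional completeness in modal logic are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Kuznetsov's expressibility problem for intuitionistic propositional logic. There is a single connective for which no algorithm decides whether a given formula can be expressed through it. The same holds for parametric expressibility. We also show that Post's completeness criterion has no effective analogue in the standard modal logics K, T, K4, S4, Grz and GL: it is undecidable whether a finite set of connectives is functionally complete. Both proofs use a relativisation resembling the form of Lewis's trick that Meier and Schneider used to classify fragments of the description logic ALC.

## 1. Problems and results

Let $L$ be intuitionistic propositional logic (IPC) or a normal modal logic, and let $\Sigma$ be a set of formulas, regarded as connectives. The *$\Sigma$-terms* form the least set that contains the variables and contains $\sigma(t_1,\dots,t_k)$ whenever $\sigma(x_1,\dots,x_k)\in\Sigma$ and the $t_i$ are $\Sigma$-terms.

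A formula is *expressible* through $\Sigma$ in $L$ if it is $L$-equivalent to a $\Sigma$-term. The expressible formulas form the *clone* $[\Sigma]_L$. The set $\Sigma$ is *functionally complete* if every formula is expressible. There are two basic decision problems.

- **Expressibility:** given a finite $\Sigma$ and a formula $\theta$, is $\theta\in[\Sigma]_L$?
- **Functional completeness:** given a finite $\Sigma$, is it functionally complete in $L$?

### Previous results

For classical logic both problems are decidable, and Post [13] described all clones. Kuznetsov [5] began the corresponding programme for intuitionistic logic in 1965 and 1971. The main results on the two problems are due to Raţă:

- Functional completeness is decidable for IPC [14] and for S5 (see [3]).
- Expressibility is undecidable for S4 [15] and for GL [16], as well as for many of their extensions.

See [1] for a recent survey. To my knowledge, the decidability of expressibility has remained open for IPC and for K, and so has the decidability of functional completeness for K, K4, S4, Grz and GL.

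### New results

**Theorem A.** There is an intuitionistic formula $\Omega$ such that the set $[\{\Omega\}]_{\mathrm{IPC}}$ is undecidable. The set of formulas parametrically expressible through $\Omega$ is also undecidable.

**Theorem B.** Let $L$ be any normal modal logic contained in Grz or in GL. Then functional completeness is undecidable for $L$. It is also undecidable whether $\neg p$ is expressible in $L$ through a given finite set. In particular, both problems are undecidable for K, KD, T, K4, S4, Grz and GL.

### The idea

Meier and Schneider [12] use two devices for fragments that lack the constant $\top$.

1. Their version of Lewis's trick [10] replaces $\top$ by a fresh variable and restricts the model to the region where that variable holds. Inside this region, the weak fragment simulates a stronger one.
2. Connectives that preserve falsity cannot produce truth from false inputs. For them, this makes certain satisfiability problems trivial.

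Our proofs have two similar ingredients, which act in the same model. Inside a region, relativisation lets our connectives build every substitution instance of an axiom. Outside it, a preservation property limits what they can express. The connectives are chosen so that the preservation property holds whenever the axiom is valid inside the region. This turns derivability from the axiom into expressibility.

## 2. Tools

Intuitionistic formulas use $\bot,\wedge,\vee,\to$. The logic $\mathrm{IPC}+\Gamma$ is the closure of $\mathrm{IPC}\cup\Gamma$ under substitution and modus ponens. By the deduction theorem, $\varphi\in\mathrm{IPC}+\Gamma$ if and only if some finite conjunction of substitution instances of members of $\Gamma$ implies $\varphi$ in IPC.

In modal formulas, write
$$\Diamond\chi=\neg\Box\neg\chi,\qquad \Box^+\chi=\chi\wedge\Box\chi,\qquad \Diamond^+\chi=\chi\vee\Diamond\chi .$$
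Grz is S4 extended by $\Box(\Box(x\to\Box x)\to x)\to x$, and GL is K4 extended by $\Box(\Box x\to x)\to\Box x$. The Gödel translation $T(\psi)$ puts $\Box^+$ before every subformula of $\psi$.

Besides standard completeness and compactness theorems [2], we use two published results.

**Fact 1** (Shehtman [17]; see also [2, Chapter 16]). There is a formula $\alpha$ such that $\mathrm{IPC}+\alpha$ is undecidable.

**Fact 2.** Let $\Lambda$ be Grz or GL. For every superintuitionistic logic $L$ there is a normal extension $M$ of $\Lambda$ such that $L=\{\psi:T(\psi)\in M\}$.

For Grz, Fact 2 is part of the Blok–Esakia theorem [2, Chapter 9]. For GL, see Kuznetsov and Muravitsky [8]. Only Theorem B needs Fact 2.

We also use the usual invariance principle. If an algebra validates $L$ and a nonempty subset $P$ of it is closed under all members of $\Sigma$, then $P$ is closed under all members of $[\Sigma]_L$. This follows by induction on terms.

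## 3. Intuitionistic logic

Put
$$B=\{\ \bot,\quad x\wedge y,\quad x\vee y,\quad q\wedge(x\to y)\ \}.$$

**Lemma 1 (Lewis's trick).** For every formula $\psi$ there is a $B$-term $\psi^q$ that is equivalent to $q\wedge\psi$ in IPC.

*Proof.* Put $x^q=q\wedge x$ and $\bot^q=\bot$. Let the translation commute with $\wedge$ and $\vee$, and put $(\psi\to\chi)^q=q\wedge(\psi^q\to\chi^q)$. The claim follows by induction, using distributivity and
$$q\wedge\big((q\wedge\psi)\to(q\wedge\chi)\big)\ \equiv\ q\wedge(\psi\to\chi).\qquad\blacksquare$$

To each formula $\varphi(\bar x)$ associate the connective
$$\varphi^\sharp(q,y,z,\bar x)\ =\ \big(q\to(\varphi(\bar x)\vee y)\big)\to z,$$
where $q,y,z$ are fresh variables. Write $\Gamma^\sharp=\{\beta^\sharp:\beta\in\Gamma\}$.

Call $\theta(\bar x)$ *parametrically expressible* through $\Sigma$ if there is a finite system $E(\bar x,v,\bar w)$ of equations between $\Sigma$-terms such that, in every Heyting algebra,
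$$\theta(\bar a)=b\iff \exists\bar w\ E(\bar a,b,\bar w).$$
Kuznetsov's syntactic version of this notion [6] requires the witnesses $\bar w$ to be given by formulas. It lies between ordinary expressibility and the notion just defined, so the next theorem covers it too.

**Theorem 2.** For every set $\Gamma$ of intuitionistic formulas and every formula $\varphi$, the following are equivalent.

- (a) $\varphi\in\mathrm{IPC}+\Gamma$.
- (b) $\varphi^\sharp$ is expressible through $B\cup\Gamma^\sharp$ in IPC.
- (c) $\varphi^\sharp$ is parametrically expressible through $B\cup\Gamma^\sharp$.

*Proof.* **(a) implies (b).** Choose $\beta_1,\dots,\beta_m\in\Gamma$ and tuples of formulas $\bar\psi_i$ such that IPC proves
$$\bigwedge_{i=1}^m\beta_i(\bar\psi_i)\to\varphi .$$
Put $\chi=\varphi\vee y$. Define $(B\cup\Gamma^\sharp)$-terms by
$$t_0=z,\qquad t_i=\beta_i^\sharp\big(q,\ \chi^q,\ t_{i-1},\ \bar\psi_i^{\,q}\big).$$
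By Lemma 1, each $\psi^q$ is equivalent to $\psi$ under the hypothesis $q$. Hence
$$t_i\equiv\big(q\to(\beta_i(\bar\psi_i)\vee\chi)\big)\to t_{i-1}.$$
Collecting the antecedents and using distributivity gives
$$t_m\ \equiv\ \Big(q\to\Big(\bigwedge_i\beta_i(\bar\psi_i)\ \vee\ \chi\Big)\Big)\to z .$$
The conjunction $\bigwedge_i\beta_i(\bar\psi_i)$ implies $\chi$. Therefore $t_m\equiv(q\to\chi)\to z$, which is $\varphi^\sharp$.

**(b) implies (c).** Use the single equation $v=t$, where $t$ is a term equivalent to $\varphi^\sharp$.

**(c) implies (a).** Suppose that $\varphi\notin\mathrm{IPC}+\Gamma$. Take a Heyting algebra $H$, with top element $c$, that validates $\Gamma$ and contains a tuple $\bar a$ with $\varphi^H(\bar a)\ne c$.

Let $H'=H\cup\{1\}$ be obtained by adding a new top element $1>c$. This familiar construction goes back to Jaśkowski. In Kripke terms it adds a new root, and $H$ consists of the propositions that are false at that root.

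The lattice $H'$ is a Heyting algebra. For $a,b\in H$, the implication $a\to b$ equals $1$ if $a\le b$, and otherwise keeps its old value. Also $1\to b=b$ and $a\to1=1$. Consequently
$$\pi:H'\to H,\qquad \pi(a)=a\wedge c,$$
is a homomorphism of Heyting algebras that fixes every element of $H$.

*Every $\sigma\in B\cup\Gamma^\sharp$, evaluated in $H'$, maps tuples from $H$ into $H$.* This is clear for $\sigma\in B$. Let $\beta\in\Gamma$, and let $q,y,z,\bar b$ lie in $H$. Then
$$\pi(\beta^{H'}(\bar b))=\beta^H(\bar b)=c,$$
so $\beta^{H'}(\bar b)\ge c\ge q$. The value of $\beta^\sharp$ is therefore $1\to z=z$, which lies in $H$.

It follows that, for every such $\sigma$ and every tuple $\bar b$ from $H'$,
$$\sigma^{H'}(\pi\bar b)=\pi\big(\sigma^{H'}(\pi\bar b)\big)=\sigma^H(\pi\bar b)=\pi\big(\sigma^{H'}(\bar b)\big).$$
Thus $\pi$, viewed as a map from $H'$ to itself, commutes with all $(B\cup\Gamma^\sharp)$-terms. It maps solutions of equations between such terms to solutions. Hence it commutes with every parametrically expressible formula.

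However, $\pi$ does not commute with $\varphi^\sharp$. Since $\pi(\varphi^{H'}(\bar a))\ne c$, we have $c\not\le\varphi^{H'}(\bar a)$. So $c\to\varphi^{H'}(\bar a)$ differs from $1$ and is at most $c$. In $H'$ we obtain
$$\varphi^\sharp(c,0,c,\bar a)=\big(c\to\varphi^{H'}(\bar a)\big)\to c=1 .$$
The map $\pi$ fixes all these arguments but moves the value $1$. So (c) fails. $\blacksquare$

**Proof of Theorem A.** Take $\alpha$ from Fact 1. By Theorem 2, the computable map $\varphi\mapsto\varphi^\sharp$ reduces $\mathrm{IPC}+\alpha$ both to expressibility and to parametric expressibility through the fixed set $B\cup\{\alpha^\sharp\}$.

It remains to generate this clone by one formula. With all displayed variables distinct, put
$$k(u,v,w,s,t)=\big((u\wedge(v\to w))\vee s\big)\wedge\neg t,$$
$$\Omega=\alpha^\sharp\big(q,y,k(u,v,w,s,t),\bar x\big).$$
Since $a\wedge\neg t=a\wedge(t\to\bot)$, the formula $k$ is expressible through $B$. So $\Omega$ is expressible through $B\cup\{\alpha^\sharp\}$.

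Conversely, substituting $q$ for $y$ in $\Omega$ gives a formula equivalent to $k$. From $k$ we recover $B$:
$$k(u,u,u,u,u)\equiv\bot,\qquad k(q,x,y,\bot,\bot)\equiv q\wedge(x\to y),$$
$$k(x,x,y,\bot,\bot)\equiv x\wedge y,\qquad k(x,x,x,y,\bot)\equiv x\vee y.$$
Finally, $k(z,z,z,z,\bot)\equiv z$, so $\Omega$ also expresses $\alpha^\sharp$. $\blacksquare$

**Corollary 3.**

1. The map $L\mapsto[B\cup L^\sharp]_{\mathrm{IPC}}$ is an order embedding of the consistent superintuitionistic logics into the clones of IPC. Read classically, all these clones equal Post's clone $R_0$ of falsity-preserving functions.
2. Some formula is not expressible through $\Omega$ in IPC, although on each finite Heyting algebra it agrees with some $\{\Omega\}$-term.

*Proof.* (1) The map is monotone, and it reflects inclusion by Theorem 2. Every $\beta\in L$ is a classical tautology, so $\beta^\sharp$ is classically equivalent to $z$. Classically, the members of $B$ preserve falsity and define conjunction and exclusive or, which generate $R_0$.

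(2) The expressible formulas are recursively enumerable. For a given finite algebra, one can decide whether a formula agrees on it with some $\{\Omega\}$-term. If every inexpressible formula failed this test on some finite algebra, the inexpressible formulas would also be recursively enumerable. This contradicts Theorem A. $\blacksquare$

## 4. Modal logic

Fix $\alpha(\bar u)$ from Fact 1 and put $L_0=\mathrm{IPC}+\alpha$. We prove the following.

**Theorem 4.** From an intuitionistic formula $\varphi(x_1,\dots,x_n)$ one can compute a finite set $\Sigma_\varphi$ of modal formulas with these properties.

- (i) If $\varphi\in L_0$, then $\Sigma_\varphi$ is functionally complete in K.
- (ii) If $\varphi\notin L_0$, then $\neg p$ is expressible through $\Sigma_\varphi$ neither in Grz nor in GL.

Theorem B follows at once, because expressibility in a logic implies expressibility in each of its extensions.

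### 4.1 Relativisation

We need both the region of relativisation and the variables of $\varphi$ to be defined from a single variable $p$. We encode variables by the visibility of marker points, a standard device (compare Halpern [4]).

Let $\ell_j$ be $p$ for even $j$ and $\neg p$ for odd $j$. Define the following formulas in $p$:
$$C=\Box^+\Diamond^+p,\qquad \kappa_0=C\wedge p,\qquad \kappa_{j+1}=C\wedge\ell_{j+1}\wedge\Diamond\kappa_j,$$
$$\mu_j=\neg C\wedge\Diamond\kappa_j\wedge\neg\Diamond\kappa_{j+1},\qquad D=\mu_{n+1}.$$
Their particular form matters only in Section 4.4. Put
$$\Box_D\chi=\Box^+(D\to\chi).$$

For an intuitionistic formula $\psi(\bar u)$, let $\psi^D(p,\bar u)$ be obtained by putting $\Box_D$ before every subformula of $\psi$. For $\psi(x_1,\dots,x_n)$, put
$$\psi^*(p)=\psi^D(p,\neg\Diamond\mu_1,\dots,\neg\Diamond\mu_n).$$

**Lemma 5.** Take a transitive Kripke model, and let $R^=$ be the reflexive closure of its relation. Let $X$ be the set of points satisfying $D$, preordered by $R^=$. Make $X$ an intuitionistic model by forcing each variable $u$ exactly where $\Box_Du$ holds. Then, for every point $w$ of the modal model,
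$$w\models\psi^D\iff\text{every point of }X\cap R^=(w)\text{ forces }\psi .$$
In particular, a point of $X$ satisfies $\psi^D$ if and only if it forces $\psi$.

*Proof.* For each $\psi$, the second assertion follows from the first by persistence. We prove the first by induction.

The formula $\Box_D\chi$ holds at $w$ exactly when $\chi$ holds throughout $X\cap R^=(w)$. For variables, the claim follows from the reflexivity and transitivity of $R^=$. For $\bot$, both sides say that $X\cap R^=(w)$ is empty. For $\wedge$ and $\vee$, apply the second assertion to the immediate subformulas. For $\psi\to\chi$, both sides say that every point of $X\cap R^=(w)$ that forces $\psi$ also forces $\chi$. $\blacksquare$

**Lemma 6.** If $\varphi\in L_0$, there are tuples $\bar\psi_1,\dots,\bar\psi_m$ of formulas in $x_1,\dots,x_n$ such that
$$\bigwedge_i\alpha^D(p,\bar\psi_i^{\,*})\to\varphi^*(p)$$
holds in every transitive model.

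*Proof.* Choose the tuples so that IPC proves $\bigwedge_i\alpha(\bar\psi_i)\to\varphi$. Any variables other than the $x_j$ can be replaced by $\bot$.

Apply Lemma 5 with $x_j$ interpreted as $\neg\Diamond\mu_j$. On $X$, both $\psi^*$ and $\Box_D\psi^*$ define the set of points forcing $\psi$. Now apply Lemma 5 to $\alpha$, with $\bar u$ interpreted as $\bar\psi_i^{\,*}$. It shows that $\alpha^D(p,\bar\psi_i^{\,*})$ holds at $w$ exactly when every point of $X\cap R^=(w)$ forces $\alpha(\bar\psi_i)$.

If this holds for all $i$, then all these points force $\varphi$, and so $w\models\varphi^*$. $\blacksquare$

### 4.2 The connectives

Let $\Sigma_0$ consist of
$$\Diamond x,\qquad \Box_D\bot,\qquad \Box_D\neg\Diamond\mu_j\quad(1\le j\le n),$$
$$\Box_D(x\wedge y),\qquad \Box_D(x\vee y),\qquad \Box_D(x\to y),\qquad \alpha^D(p,\bar u).$$
Here $p$ is an argument like any other. Every $\psi^*(p)$ and every $\alpha^D(p,\bar\psi^{\,*})$ is a $\Sigma_0$-term.

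The next connective detects failures of transitivity. Put
$$\tau(\bar v)=\bigvee\{\Box\chi\wedge\neg\Box\Box\chi\ :\ \Box\chi\text{ is a subformula of a member of }\Sigma_0\},$$
with all its variables renamed to fresh variables $\bar v$. Let $\Sigma_1=\Sigma_0\cup\{\tau\}$.

Writing $\bar w=(\bar u,\bar v)$, introduce the abbreviations
$$\gamma(p,\bar w)=\neg\alpha^D(p,\bar u)\vee\tau(\bar v)\vee\Diamond\tau(\bar v),$$
$$x^\flat=x\wedge\varphi^*(x),\qquad N(x,y)=\neg(x\wedge y),$$
$$\mathrm{if}(g,a,b)=(g\wedge a)\vee(\neg g\wedge b).$$

Finally, let $\Sigma_\varphi=\Sigma_1\cup\{G_0,G_1,G_2\}$, where
$$\begin{aligned}
G_0(x,y)&=N(x^\flat,y^\flat),\\
G_1(x,y,\bar w,z)&=\mathrm{if}\big(\gamma(x,\bar w),\ N(x,y^\flat),\ z\big),\\
G_2(x,y,\bar w,\bar w',z)&=\mathrm{if}\big(\gamma(x,\bar w)\wedge\gamma(y,\bar w'),\ N(x,y),\ z\big).
\end{aligned}$$
The connective $G_0$ approximates the Sheffer stroke $N$. The connectives $G_1$ and $G_2$ repair the approximation wherever they are supplied with a failure of $\alpha$ or of transitivity.

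### 4.3 Proof of Theorem 4(i)

Assume that $\varphi\in L_0$.

**Lemma 7.** There is a finite set $J$ of tuples of $\Sigma_1$-terms in the variable $p$ such that K proves
$$\varphi^*(p)\ \vee\ \bigvee_{\bar t\in J}\gamma(p,\bar t).$$

*Proof.* All terms in this proof have $p$ as their only variable. Let $w$ be a point of a Kripke model at which $\gamma(p,\bar t)$ is false for every tuple $\bar t$ of $\Sigma_1$-terms. By compactness and completeness of K, it suffices to show that $w\models\varphi^*$. We may assume that the model is generated by $w$.

Let $s$ be any instance of $\tau$ by $\Sigma_1$-terms. Both $s$ and $\Diamond s$ are false at $w$. Since $\Diamond x\in\Sigma_0$, one disjunct of $\tau$ is, up to renaming, equivalent to $\neg\Diamond x\wedge\Diamond\Diamond x$. Each $\Diamond^js$ is a $\Sigma_1$-term and can be substituted for this $x$. Therefore
$$w\models\Diamond^{j+2}s\to\Diamond^{j+1}s\qquad(j\ge0).$$
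By induction, every $\Diamond^js$ is false at $w$. So $s$ is false throughout the model.

Every subformula $\Box\chi$ of a $\Sigma_0$-term is an instance, by $\Sigma_0$-terms, of a boxed subformula of a member of $\Sigma_0$. Hence $\Box\chi\to\Box\Box\chi$ holds everywhere for each such subformula. Thus $\Box\chi$ holds at a point exactly when $\chi$ holds at all points reachable from it in one or more steps.

By induction on subformulas, replacing the accessibility relation by its transitive closure changes the truth value of no $\Sigma_0$-term. All the terms $\alpha^D(p,\bar\psi^{\,*})$ are true at $w$, because the instances of $\gamma$ are false there. Lemma 6 now gives $w\models\varphi^*$. $\blacksquare$

Put $g_x=\bigvee_{\bar t\in J}\gamma(x,\bar t(x))$, and define $g_y$ in the same way. By Lemma 7, $x^\flat$ agrees with $x$ wherever $g_x$ is false, and $y^\flat$ agrees with $y$ wherever $g_y$ is false.

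Start with the term $G_0(x,y)$. Repeatedly substitute the current term for $z$ in the following expressions, in this order:

1. $G_1(x,y,\bar t(x),z)$, once for each $\bar t\in J$;
2. $G_1(y,x,\bar t(y),z)$, once for each $\bar t\in J$;
3. $G_2(x,y,\bar t(x),\bar t'(y),z)$, once for each pair $\bar t,\bar t'\in J$.

At any point of any model, the resulting $\Sigma_\varphi$-term has the value assigned by the last step whose condition is true. If no condition is true, it has the value of $G_0$. The four cases are:

| $g_x$ | $g_y$ | value |
|---|---|---|
| false | false | $N(x^\flat,y^\flat)$ |
| true | false | $N(x,y^\flat)$ |
| false | true | $N(y,x^\flat)$ |
| true | true | $N(x,y)$ |

In every case the value equals $N(x,y)$. So the Sheffer stroke is expressible in K. Together with $\Diamond x\in\Sigma_\varphi$, it expresses every modal formula. This proves (i).

### 4.4 Proof of Theorem 4(ii)

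Assume that $\varphi\notin L_0$, and let $\Lambda$ be Grz or GL. We construct a $\Lambda$-algebra with a subset that is closed under $\Sigma_\varphi$ but not under negation.

Apply Fact 2 to $L_0$, and take the canonical general frame $(F,R_F,\mathfrak B)$ of the resulting modal logic. This frame is transitive, and it is reflexive if $\Lambda=\mathrm{Grz}$. It validates $\Lambda$ and $T(\alpha)$. It refutes $T(\varphi)$ under some valuation $x_j\mapsto V_j\in\mathfrak B$. Replacing $V_j$ by $\Box^+V_j$, we may assume that each $V_j$ is closed under successors.

**The frame.** Add new points to $F$ to form
$$W=U\cup F\cup\{r_0,r_1,r_2,\dots\},\qquad U=\{d,\ c_0,\dots,c_{n+2},\ m_1,\dots,m_n\}.$$
The accessibility relation $R$ is as follows.

- $d$ sees nothing.
- $c_j$ sees the points $c_i$ with $i<j$.
- $m_j$ sees $d$ and $c_0,\dots,c_j$.
- A point $w\in F$ sees its $R_F$-successors, the points $d,c_0,\dots,c_{n+1}$, and those $m_j$ for which $w\notin V_j$.
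- $r_i$ sees all of $U\cup F$ and the points $r_j$ with $j<i$.

If $\Lambda=\mathrm{Grz}$, also add a loop at every new point. The relation $R$ is transitive. For paths from $F$ to $m_j$, this uses the fact that $V_j$ is closed under successors.

Let
$$\mathfrak A=\{a\subseteq W: a\cap F\in\mathfrak B\}.$$
This is a Boolean algebra of sets. It is also closed under $\Diamond$. Indeed, $(\Diamond a)\cap F$ is the union of $\Diamond_F(a\cap F)$ and finitely many sets, each equal to $F$ or to some $F\setminus V_j$.

**Lemma 8.** The modal algebra $\mathfrak A$ validates $\Lambda$.

*Proof.* Put $\max a=a\wedge\Box(\Diamond a\to a)$ for Grz, and $\max a=a\wedge\neg\Diamond a$ for GL. On a transitive general frame, reflexive in the Grz case, validity of $\Lambda$ is equivalent to the following condition: for every admissible set $a$, each point of $a$ belongs to or sees a point of $\max a$.

Let $w\in a\in\mathfrak A$, and put $S=a\cap R^=(w)$.

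- Suppose that $S$ meets $U$. The set $U$ is finite, is closed under successors, and has no cycles other than loops. So some point of $S\cap U$ sees no other point of $a$. This point belongs to $\max a$.
- Suppose that $S$ misses $U$ but meets $F$. Since $\mathfrak B$ validates $\Lambda$, some $v\in S\cap F$ belongs to $\max(a\cap F)$ as computed in $F$. No point of $a\cap U$ is visible from $v$. Hence $v\in\max a$.
- Otherwise, $S$ consists of points $r_i$. The one with least index belongs to $\max a$. $\blacksquare$

**A distinguished element.** Let
$$e=\{c_j:j\text{ even}\}\cup\{r_i:i\text{ even}\}\in\mathfrak A .$$

**Lemma 9.** For all tuples $\bar a$ from $\mathfrak A$ we have $\alpha^D(e,\bar a)=W$. Moreover, $\varphi^*(e)$ contains no point $r_i$.

*Proof.* Interpret $p$ as $e$. Every $c_i$ equals or sees $c_0$, where $p$ holds. Every other point equals or sees $d$, where $\Diamond^+p$ fails. So $C$ holds exactly at the points $c_i$.

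By induction on $j$, the formula $\kappa_j$ holds exactly at those $c_i$ with $i\ge j$ and $i\equiv j\pmod 2$. Thus, for $1\le j\le n+1$, the formula $\mu_j$ holds exactly at the points outside $C$ that see $c_j$ but not $c_{j+1}$. Consequently:

- $\mu_j$ defines $\{m_j\}$ for $1\le j\le n$;
- $D$ defines $F$;
- on $F$, the formula $\neg\Diamond\mu_j$ defines $V_j$ for $1\le j\le n$.

On $F$, the operator $\Box_D$ is therefore the operator $\Box^+$ of the original frame. So $\psi^D(e,\bar a)\cap F$ is the value of $T(\psi)$ in $\mathfrak B$ at the restrictions of $\bar a$ to $F$.

It follows that $\alpha^D(e,\bar a)$ holds throughout $F$, and then throughout $W$ by Lemma 5. It also follows that $\varphi^*(e)$ fails at some point of $F$. Every $r_i$ sees that point, so $\varphi^*(e)$ fails at $r_i$, again by Lemma 5. $\blacksquare$

**The invariant.** Let $Q$ consist of those $a\in\mathfrak A$ that contain either finitely many or all but finitely many of the points $r_i$. This is a Boolean subalgebra of $\mathfrak A$. Put
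$$P=Q\cup\{e\}.$$

**Lemma 10.** The set $P$ is closed under every member of $\Sigma_\varphi$.

*Proof.* Call a set a *down-set* if it is closed under $R$-predecessors. Every nonempty down-set contains all but finitely many $r_i$. Hence the down-sets in $\mathfrak A$, and their complements, belong to $Q$.

By transitivity, every value of $\Diamond x$ is a down-set, and every value of a formula $\Box_D\chi$ is the complement of a down-set. Also by transitivity, $\tau$ always has the value $\varnothing$. So all members of $\Sigma_1$ take their values in $Q$.

Next, $a^\flat\in Q$ for every $a\in P$. If $a\in Q$, this holds because $\varphi^*(a)\in Q$. If $a=e$, then $a^\flat$ contains no $r_i$, by Lemma 9. Thus $G_0$ maps pairs from $P$ into $Q$.

Now evaluate $G_1$ or $G_2$ at arguments from $P$, and let $g$ be the value of its condition. Since $\tau$ vanishes, $\gamma$ agrees with $\neg\alpha^D$ in $\mathfrak A$. Hence $g$ is a down-set. There are two cases.

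- If $g=\varnothing$, the output is the argument $z$, which lies in $P$.
- Suppose that $g\ne\varnothing$. By Lemma 9, $\gamma(e,\bar b)=\varnothing$ for all $\bar b$. So $x\ne e$ in the case of $G_1$, and $x,y\ne e$ in the case of $G_2$. These arguments therefore lie in $Q$, and so does the relevant value $N(x,y^\flat)$ or $N(x,y)$. The output agrees with this value on $g$, which contains all but finitely many $r_i$. Hence the output lies in $Q$. $\blacksquare$

We have $e\in P$, whereas $W\setminus e$ neither belongs to $Q$ nor equals $e$. So $P$ is not closed under negation. By Lemmas 8 and 10 and the invariance principle, $\neg p$ is not expressible through $\Sigma_\varphi$ in $\Lambda$.

This proves (ii), and with it Theorem 4 and Theorem B. $\blacksquare$
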